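\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\title[Low Entropy in Arbitrary Codimension]{Self-Shrinkers and Self-Expanders of Low Entropy in Arbitrary Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that, in every codimension, the Colding--Minicozzi conjecture on the self-shrinking surfaces of lowest entropy is true if and only if it is true for $F$-stable surfaces in $\R^5$. The main step is a topological uniqueness theorem for self-expanders of low entropy, valid in all dimensions and codimensions.
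\end{abstract}
\maketitle

\section{Introduction}
For a smooth, properly embedded $n$-dimensional submanifold $\Sigma\subset\R^N$, set
$$
F_{y,\tau}[\Sigma]=\int_\Sigma\Phi_{y,\tau}\,d\cH^n,\qquad \Phi_{y,\tau}(x)=(4\pi\tau)^{-\frac n2}e^{-\frac{|x-y|^2}{4\tau}}.
$$
The \emph{entropy} of Colding--Minicozzi \cite{CM} is $\lambda[\Sigma]=\sup_{y,\tau}F_{y,\tau}[\Sigma]$. We write $\lambda_k=\lambda[\bS^k]$, so that $\lambda_2=4/e<\lambda_1=\sqrt{2\pi/e}<1.521$.

Bernstein--Wang \cite[Corollary 1.2]{BW1} proved that the only self-shrinkers in $\R^3$ with entropy at most $\lambda_1$ are planes, the round sphere and round cylinders. Their sharp curvature estimate and their Hausdorff stability theorem \cite{BW2} both rest on this classification. Colding--Minicozzi \cite{CM2} conjectured that it persists in every codimension. Recently S. Wang \cite{SW} showed that the round sphere has the least entropy among self-shrinking two-spheres in $\R^N$.

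The proof in \cite{BW1} pushes a self-shrinker to one side and uses the maximum principle to follow the resulting flow. In higher codimension there are no sides. One can still perturb an unstable self-shrinker so that its entropy drops. For a closed self-shrinker this is useful, because the perturbed flow has to become singular again. For a non-compact one the perturbed flow may be smooth forever, and nothing seems to have been gained. In this paper we remove that obstacle. Call a connected self-shrinking surface \emph{exotic} if it is not a plane, a round sphere or a round cylinder.

\begin{thm}\label{MainThm}
Suppose that $\R^N$ contains an exotic self-shrinking surface, compact or not, with entropy at most $\lambda_1$. Then it contains one of least entropy. Every such minimizer is $F$-stable, spans a subspace of dimension four or five, and is homeomorphic to neither $\R^2$ nor $\bS^2$. The same statement holds within the class of orientable surfaces.
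\end{thm}

\begin{rem}
This falls short of the conjecture itself: we do not rule out exotic $F$-stable surfaces of low entropy in $\R^5$. The theorem says that they are the only possible obstruction. Unstable self-shrinkers, of whatever topology and codimension, need not be considered.
\end{rem}

The key is to show that a flow of low entropy cannot carry a handle forever. We deduce this from a result that holds in all dimensions. Let $G$ be $\Z_2$ or $\Z$. Let $\Lambda=\Lambda(n,N,G)\le2$ be the infimum of the entropies of the non-compact, $G$-cyclic, self-shrinking $n$-varifolds in $\R^N$ other than planes of multiplicity one. The terminology is explained in Section \ref{NotationSec}.

\begin{thm}\label{UniqueThm}
Let $E\subset\R^N$ be an $n$-dimensional self-expander asymptotic to a regular cone $\cC$. Let $M$ be any submanifold which is asymptotic to $\cC$, has no compact components and satisfies $\lambda[M]<\Lambda$. If $G=\Z$, assume that $M$ and $E$ are oriented and induce the same orientation on $\cC$. Then $M$ is diffeomorphic to $E$.
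\end{thm}

In particular, for $G=\Z_2$, all self-expanders asymptotic to a cone of entropy less than $\Lambda$ are diffeomorphic. The model for this statement is the topological uniqueness theorem of Bernstein--Wang \cite{BW3} for hypersurfaces, whose proof uses the partial order on hypersurfaces. Ours is a mountain pass argument for the relative expander entropy of \cite{BW4,DS}, in the spirit of Almgren and Pitts \cite{Pitts}. Brakke flow takes over the role of almost minimizing varifolds. Either the flow out of a min-max limit loses energy instantly, and then the limit is no obstruction, or the limit is a smooth self-expander, and then all nearby ways down lead to one topological type.

For surfaces the two theorems combine as follows. Let $\lambda_{\rm st}$ be the smaller of $\lambda_1$ and the infimum of the entropies of the exotic $F$-stable surfaces in $\R^5$.

\begin{cor}\label{MainCor}
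In any $\R^N$, a self-shrinking surface of entropy less than $\lambda_{\rm st}$ is a plane or a round sphere. A connected, asymptotically conical surface of entropy less than $\lambda_{\rm st}$ is diffeomorphic to $\R^2$.
\end{cor}

Theorem \ref{UniqueThm} has the longest proof, and it is left to the last section.

\section{Notation}\label{NotationSec}
Submanifolds are smooth, properly embedded and without boundary. We identify them with their area measures, and define $F_{y,\tau}$ and $\lambda$ for measures and varifolds by the same formulas. \emph{Self-shrinkers} satisfy $\mathbf H=-x^\perp/2$ and \emph{self-expanders} satisfy $\mathbf H=x^\perp/2$. A cone is \emph{regular} if its link is smooth and embedded. A submanifold is \emph{asymptotic} to a regular cone $\cC$ if, outside a compact set, it is a normal graph over the end of $\cC$ of a section $u$ with $|u|+|\nabla u|\to0$ at infinity.

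A self-shrinker $\Sigma$ is \emph{$F$-stable} if for every compactly supported variation $\Sigma_\epsilon$ there are variations $y_\epsilon$ of $0$ and $\tau_\epsilon$ of $1$ with $\partial_\epsilon^2|_{\epsilon=0}F_{y_\epsilon,\tau_\epsilon}[\Sigma_\epsilon]\geq0$. We recall two computations from \cite[Sections 4 and 7]{CM}, which are the same in every codimension \cite{ALW}. First, $s\mapsto F_{sy,1+as^2}[\Sigma]$ is non-increasing for $s\ge0$. Second, the Hessian of $F_{y,\tau}[\Sigma]$ at $(0,1)$ in the direction $(v,h)$ is $-\int(\frac12|v^\perp|^2+h^2|\mathbf H|^2)\Phi_{0,1}$. Hence $\lambda[\Sigma]=F_{0,1}[\Sigma]$. If $\Sigma$ does not split off a line, then the Hessian is negative definite and
\begin{equation}\label{StrictEqn}
\sup_{(y,\tau)\notin\mathcal O}F_{y,\tau}[\Sigma]<\lambda[\Sigma]\quad\text{for every neighborhood $\mathcal O$ of $(0,1)$.}
\end{equation}
We also note that if $\psi=\mathrm{id}+v:\R^N\to\R^N$ with $\mathrm{Lip}(v)\le\epsilon<1$, then
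\begin{equation}\label{LipEqn}
F_{\psi(y),(1-\epsilon)^2\tau}[\psi(M)]\le\Big(\frac{1+\epsilon}{1-\epsilon}\Big)^nF_{y,\tau}[M].
\end{equation}

A \emph{cycle} is a rectifiable $n$-chain $T$ with coefficients in $G$, locally finite mass and no boundary. Its measure is $\|T\|$ and its varifold is $|T|$. Cycles carry the local flat topology. A varifold is \emph{$G$-cyclic} if it equals $|T|+2W$, with $T$ a cycle and $W$ an integral varifold. By White \cite{W09}, this relation is preserved under limits with locally bounded mass and first variation.

Consider a $G$-cyclic self-shrinking or self-expanding varifold of entropy less than $\Lambda$. Its tangent cones are $G$-cyclic self-shrinkers, hence planes of multiplicity one. By Allard's theorem \cite{Allard} it is a smooth submanifold, orientable if $G=\Z$. When $n=2$, entropy less than $2$ suffices. Indeed, the link of a tangent cone is then a geodesic net whose vertices have even degree less than four, and so is a great circle.

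A \emph{$G$-flow} is a family $(\mu_t,T_t)_{t\ge t_0}$ with the following properties:
\begin{enumerate}
\item $\mu_t$ is an integral Brakke flow, smooth near every point of Gaussian density one;
\item $T_t$ is a cycle with $\|T_t\|\le\mu_t$, and for almost every $t$ the varifold of $\mu_t$ has the form $|T_t|+2W_t$;
\item $t\mapsto T_t$ is locally $\frac12$-H\"older continuous, with constants depending only on local mass bounds for $\mu_t$.
\end{enumerate}
Smooth flows, oriented if $G=\Z$, are $G$-flows; here (3) comes from the local bound on $\iint|\mathbf H|$. Elliptic regularization produces a $G$-flow starting from any compactly supported cycle. Any sequence of $G$-flows with locally bounded masses has a subsequence converging to a $G$-flow, and the convergence is smooth wherever the limit is smooth with multiplicity one. For these facts see \cite{Ilm,W05,W09,SchW}. By approximation, a $G$-flow also starts from any cycle with Euclidean area growth. Huisken's monotonicity formula \cite{Hu} holds along all of these flows.

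\begin{lem}\label{PlaneLem}
If a $G$-flow has $\mu_0=\theta\cH^n\llcorner P$ for a plane $P$ and a constant $\theta<2$, then $\mu_t=\|T_0\|$ for all $t>0$.
\end{lem}
\begin{proof}
The flow stays in $P$, so each $T_t$ is a multiple of $P$, and $T_t=T_0$ by continuity. As the entropy is less than $2$, $W_t=0$. This proves the claim for almost every $t$. It follows for all $t>0$ because $\|T_t\|\le\mu_t\le\lim_{t'\uparrow t}\mu_{t'}$.
\end{proof}

\section{Self-Shrinking Planes and Spheres}
In this section $\Sigma\subset\R^N$ is a connected self-shrinking surface with $\lambda[\Sigma]\le\lambda_1$. Let $\gamma$ be the probability measure on $\Sigma$ proportional to $\Phi_{0,1}\cH^2$, and let $s=|x|^2/4$. The operator $-\Delta+\frac12x^\top\cdot\nabla$ is self-adjoint in $L^2(\gamma)$. The linear functions $x_a=x\cdot a$ have eigenvalue $\frac12$ and $s-1$ has eigenvalue $1$. Consequently,
\begin{equation}\label{MomentEqn}
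\int s\,d\gamma=1,\qquad \int(s-1)^2d\gamma=\int|\nabla s|^2d\gamma\le1 .
\end{equation}
We first count eigenvalues. The heat kernel bound below is the one used in \cite[Lemma 3.1]{SW}. We gain by letting the time depend on the point.

\begin{lem}\label{CountLem}
The spectrum is discrete, and at most five eigenvalues, counted with multiplicity, lie in $(0,\frac12]$. In particular, $\Sigma$ spans a subspace of dimension at most five.
\end{lem}
\begin{proof}
With $q=e^{-t/2}$, the function
$$
\frac{\lambda[\Sigma]}{1-q^2}\exp\Big(\frac{|y|^2}4-\frac{|qx-y|^2}{4(1-q^2)}\Big)
$$
is a supersolution of the heat equation in $(x,t)$, with the same initial value as the heat kernel $h_t(x,y)$ relative to $\gamma$; see \cite[Claims 3.2 and 3.3]{SW}. It therefore dominates the Dirichlet heat kernels of a compact exhaustion, and hence $h_t$. On the diagonal the bound is integrable, so the spectrum is discrete.

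Let $K$ be the sum of the squares of an orthonormal basis of eigenfunctions with eigenvalues in $(0,\frac12]$. By \eqref{MomentEqn}, at every point and for every $q\in(0,1)$,
$$
1+qK+q^2(s-1)^2\le h_t(x,x)\le\frac{1.521}{1-q^2}\,e^{\frac{2qs}{1+q}} .
$$
Take $q=2/(4+3s)$ and use $(1-\frac \eta3)e^\eta\le1+\frac{2\eta}3+\frac{\eta^2}6$ for $\eta\ge0$. This gives
$$
K-(1.56+3.8s+0.3s^2)\le\frac{-p(s)}{(2+s)^2(18+5s)(2+3s)(4+3s)},
$$
where
\begin{align*}
p(s)&=(2+s)^2(18+5s)(2+3s)(16.24+27.88s+19.1s^2+0.9s^3)\\
&\qquad-0.0845\,(108+156s+59s^2)(4+3s)^4\\
&=2.304+127.36s+333.952s^2+436.576s^3+42.618s^4\\
&\qquad-118.078s^5-5.7255s^6+13.5s^7.
\end{align*}
Since $6s^3\le s^4+9s^2$, we have $p(s)\ge s^3(436-128s^2+12s^4)\ge0$. Thus \eqref{MomentEqn} yields $\int K\,d\gamma\le1.56+3.8+0.6<6$.
\end{proof}

The next proposition amounts to a bound on the multiplicity of an eigenvalue. For spheres such a bound is due to \cite{HHN}, and it is used in a similar way in \cite{SW}. To include non-compact surfaces we argue with the Borsuk--Ulam theorem, an idea borrowed from Lov\'asz--Schrijver \cite{LS}.

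\begin{prop}\label{GenusProp}
If $\Sigma$ is homeomorphic to $\R^2$ or $\bS^2$, then it is a plane or a round sphere.
\end{prop}
\begin{proof}
By \cite[Corollary 1.2]{BW1} it suffices to show that $\Sigma$ spans at most three dimensions. Suppose not, and let $a$ range over a unit sphere $\bS^3$ in the span. By Lemma \ref{CountLem}, the sum $\mathcal N$ of the eigenspaces with eigenvalues less than $\frac12$ has dimension at most two.

\emph{Step 1. A distinguished nodal domain.} For a nodal domain $\Omega$ of $x_a$ put $v_\Omega=x_a1_\Omega$. The form $\int(|\nabla v|^2-\frac12v^2)d\gamma$ vanishes on the span of the $v_\Omega$. An element of this span which is orthogonal to $\mathcal N$ is therefore an eigenfunction, and by unique continuation it is a multiple of $x_a$. As $x_a$ changes sign, the $v_\Omega$ of the positive nodal domains have linearly independent projections to $\mathcal N$.

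So there are one or two positive domains. If there is one, call it $P(a)$. If there are two, then $\mathcal N=\operatorname{span}\{1,\phi\}$ and the two ratios $\int v_\Omega\phi\,d\gamma/\int v_\Omega\,d\gamma$ differ. Let $P(a)$ be the domain with the larger ratio.

We claim that $\{(a,y):y\in P(a)\}$ is open. Let $a_j\to a$ and $y_j\to y\in P(a)$. As the spectrum is discrete, normalized functions with Rayleigh quotient $\frac12$ form a precompact subset of $L^2(\gamma)$. Hence the measures of all nodal domains have a positive lower bound. The zero set of $x_a$ has measure zero. It follows that, for some $\delta>0$ and all large $j$, every positive domain of $x_{a_j}$ meets the compact set $Z=\{x_a\ge\delta,\ |x|\le\delta^{-1}\}$.

Each compact subset of a positive domain $\Omega$ of $x_a$ eventually lies in a single positive domain $\Omega^j$ of $x_{a_j}$. Applying this to $Z\cap\Omega$, we see that the $\Omega^j$ are all the positive domains of $x_{a_j}$. If there is only one, then $y_j\in P(a_j)$. Along those $j$ for which there are two, $v_{\Omega^j}\to v_\Omega$ in $L^2(\gamma)$. So the ratios converge, and again $y_j\in P(a_j)$ for large $j$.

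\emph{Step 2. Filling in the holes.} Regard $\Sigma$ as a subset of a two-sphere $S$. Let $Q(a)$ be the component of $S\setminus P(a)$ containing $P(-a)$, and let $\hat P(a)=S\setminus Q(a)$. This is a connected open set with connected complement, so it is a disk. It contains $P(a)$ and misses $P(-a)$, so it lies in $Q(-a)$. That is, $\hat P(a)\cap\hat P(-a)=\emptyset$.

The set $\{(a,y):y\in\hat P(a)\}$ is open. Indeed, a point of $\hat P(a)\setminus P(a)$ is separated from $P(-a)$ by a Jordan curve in $P(a)$, and by Step 1 this persists under small changes of $a$ and $y$. The projection of this open set to $\bS^3$ is a microfibration with contractible fibers, so it has a continuous section $\sigma$ by \cite[Lemma 2.2]{Weiss}. Then $\sigma:\bS^3\to S\subset\R^3$ satisfies $\sigma(a)\neq\sigma(-a)$ for all $a$. This contradicts the Borsuk--Ulam theorem.
\end{proof}

\section{Proof of Theorem \ref{MainThm}}
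To apply Theorem \ref{UniqueThm} we need a self-expander of known topology. Let $w=e^{|x|^2/4}$. We call a varifold $V$ \emph{stationary} if
$$
\delta_wV(Y)=\int\Big(\Div_SY+\frac{x\cdot Y}2\Big)w\,dV(x,S)
$$
vanishes for every compactly supported $Y$. Stationary submanifolds are exactly the self-expanders. Write $\cL_Sf=\tr_S\nabla^2f+\frac12x\cdot\nabla f$.

If $V$ is stationary with Euclidean area growth, then Huisken's computation applies to $\sqrt t\,V$; it does not need rectifiability. Hence
\begin{equation}\label{ConeEqn}
\lambda[V]\le\lambda[\cC]\quad\text{whenever the blow-down of $\|V\|$ is the cone $\cC$.}
\end{equation}

Given a regular cone $\cC$, fix a function $D\geq 0$ which is homogeneous of degree two, smooth away from the origin, positive off $\cC$, and equal to $\operatorname{dist}(\cdot,\cC)^2$ in a conical neighborhood of $\cC$. For some constant $C_0$ and all $n$-planes $S$,
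\begin{equation}\label{BarrierEqn}
\tr_S\nabla^2D\ge-C_0,\qquad\cL_SD\ge D-C_0 .
\end{equation}

\begin{lem}\label{DiskLem}
If $\cC$ is a regular two-dimensional cone with $\lambda[\cC]<2$, then there is a self-expander asymptotic to $\cC$ all of whose components are diffeomorphic to $\R^2$.
\end{lem}
\begin{proof}
Span each component of $\cC\cap\partial B_\rho$ by a disk of least area for the metric $w|dx|^2$ \cite{Morrey}. Radial projection onto $\bar B_\rho$ is length non-increasing, so the disks may be found in $\bar B_\rho$. Let $V_\rho$ be the sum of their varifolds. By \eqref{BarrierEqn} and the maximum principle, it is supported in $\{D\le C_0\}$.

On the disks $\Div x^\top=2+\frac12|x^\perp|^2\ge2$, so $R^{-2}\|V_\rho\|(B_R)$ is non-decreasing for $R\le\rho$. The $w$-area of $V_\rho$ is at most that of $\cC\cap B_\rho$. These two facts imply
$$
\limsup_{\rho\to\infty}\|V_\rho\|(B_R)\le\cH^2(\cC\cap B_R)\quad\text{for every }R.
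$$
A subsequential limit $E$ is stationary and $\Z_2$-cyclic. By the constancy theorem, nearest point projection takes the far part of its mod $2$ cycle onto the end of $\cC$. With the area bound, this shows that the blow-down of $E$ is $\cC$. By \eqref{ConeEqn}, $E$ is smooth with multiplicity one. Translates of the flow $\sqrt t\,E$ by points of $\cC$ tending to infinity converge to static planes by Lemma \ref{PlaneLem}. Hence $E$ is asymptotic to $\cC$.

By Allard's theorem, $V_\rho\to E$ locally smoothly with multiplicity one. As $|x|^2$ is subharmonic on the disks, the components of its sublevel sets are disks. So $E\cap B_R$ is a union of disks for large $R$.
\end{proof}

Such an $E$ can be oriented so as to induce any given orientation on $\cC$. Also $\lambda[\cC]\le\lambda[M]$ whenever $M$ is asymptotic to $\cC$. So Theorem \ref{UniqueThm} has the following consequence.

\begin{prop}\label{PlaneProp}
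A connected, asymptotically conical surface $M\subset\R^N$ with $\lambda[M]<\Lambda(2,N,G)$, orientable if $G=\Z$, is diffeomorphic to $\R^2$.
\end{prop}

\begin{proof}(of Theorem \ref{MainThm})
Take $G=\Z$ in the orientable case and $G=\Z_2$ otherwise. Let $\lambda_*\le\lambda_1$ be the infimum of the entropy over the exotic surfaces in the class. A $G$-cyclic self-shrinker of entropy less than $2$ is smooth. It is also connected, since each component contributes at least $1$ to $F_{0,1}$. Thus those of entropy less than $\lambda_*$ are planes or round spheres, and $\Lambda\ge\lambda_*$.

The infimum is attained. This is clear if $\lambda_*=\lambda_1$. Otherwise, a minimizing sequence subconverges smoothly to a self-shrinker in the class with entropy $\lambda_*$. The limit is not a cylinder, as $\lambda_*<\lambda_1$. It is not a plane, as the entropy of a non-flat self-shrinker is bounded away from $1$ \cite{W05}. It is not a sphere, by Proposition \ref{GenusProp}.

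Let $\Sigma$ be any minimizer. The claims about its span and topology follow from \cite{BW1}, Lemma \ref{CountLem} and Proposition \ref{GenusProp}. Self-shrinking curves are planar, and the embedded ones are lines and circles \cite{AL}. So $\Sigma$ does not split off a line, and \eqref{StrictEqn} holds.

Next, $\Sigma$ is compact or asymptotically conical. Indeed, a tangent flow to $\sqrt{-t}\,\Sigma$ at a point $(y,0)$ with $y\neq0$ splits off a line, and by \eqref{StrictEqn} it has entropy less than $\lambda_1$. It is therefore empty or a plane. By \cite{W05} the flow is smooth up to time $0$ away from the origin, which is the claim.

Suppose now that $\Sigma$ is not $F$-stable. Then there is a compactly supported variation $\Sigma_\epsilon$ for which $(\epsilon,y,\tau)\mapsto F_{y,\tau}[\Sigma_\epsilon]$ has negative definite Hessian at its critical point $(0,0,1)$. This controls $F_{y,\tau}[\Sigma_\epsilon]$ for $(y,\tau)$ near $(0,1)$, while \eqref{StrictEqn} and \eqref{LipEqn} control it elsewhere. So $\lambda[\Sigma_\epsilon]<\lambda_*$ for small $\epsilon\ne0$.

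If $\Sigma$ is compact, the first singularity of the flow of $\Sigma_\epsilon$ is modeled on a round sphere, so $\Sigma$ is diffeomorphic to $\bS^2$. If not, $\Sigma$ is diffeomorphic to $\R^2$ by Proposition \ref{PlaneProp}. Either conclusion contradicts Proposition \ref{GenusProp}.
\end{proof}

A surface in $\R^5$ which is $F$-stable in a larger space is $F$-stable in $\R^5$. So the theorem, applied with $N\geq5$, gives the first part of Corollary \ref{MainCor}. This shows that $\Lambda(2,N,\Z_2)\ge\lambda_{\rm st}$, and the second part follows from Proposition \ref{PlaneProp}.

\section{Topological Uniqueness}
We now prove Theorem \ref{UniqueThm}. Note that $\lambda[\cC]\le\lambda[M]<\Lambda$. As in Lemma \ref{DiskLem}, translates of $E$ along its ends converge smoothly to planes, so $|A_E|\to0$ at infinity.

Interpolate between the graphs representing $M$ and $E$ over a distant annulus. This displaces $M$ by a map with arbitrarily small Lipschitz constant. By Kirszbraun's theorem and \eqref{LipEqn}, we may therefore assume that $M=E$ outside a compact set. Enlarge $C_0$ so that $M$ and $E$ lie in
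$$
\Omega=\{D\le C_0+1\}.
$$
This set is star-shaped and lies within bounded distance of $\cC$.

\subsection*{The relative energy}
Far out in $\Omega$, the nearest point projection $\pi$ to $E$ is smooth. Write $p=\pi(p)+z$. Fix a large $R$. Let $U$ be the part of $\Omega$ lying over $E_R=E\setminus\bar B_R$. Put $r=|\pi|$ on $U$, and $r=R$ on the bounded set $\Omega\setminus U$.

For an $n$-plane $S$ at $p\in U$, let $\beta^2$ be the trace over $S$ of the projection onto $(T_{\pi(p)}E)^\perp$. We have $d\pi=(I-A_z)^{-1}\circ\mathrm{proj}_{TE}$, and $\tr A_z=\frac12\pi(p)\cdot z$ because $E$ is a self-expander. Hence the Jacobian of $\pi$ on $S$ satisfies
$$
\frac{w(\pi(p))\,J_S\pi}{w(p)}=|\det\mathrm{proj}_{TE}|_S|\,\exp\Big(-\frac{|z|^2}4+O(|A_E|^2|z|^2)\Big).
$$
For $R$ large, this gives
\begin{equation}\label{JacEqn}
C^{-1}(\beta^2+|z|^2)w\le w-(w\circ\pi)J_S\pi\le C(\beta^2+|z|^2)w .
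\end{equation}

Let $X$ be the set of cycles $T$ supported in $\Omega$ with $\pi_\#(T\llcorner U)=E_R$. By the constancy theorem, the last condition is open and closed among cycles in $\Omega$. If $\mu$ is a Radon measure on $\Omega$ with $\mu\ge\|T\|$ for some $T\in X$, define
$$
e_\mu=r_\#(w\mu)-r_\#(w\,\cH^n\llcorner E_R),\qquad\cE(\mu)=e_\mu([R,\infty)).
$$
By the area formula and \eqref{JacEqn}, $e_\mu$ is a non-negative measure. Moreover, if $\mu$ is the weight of a varifold $V\ge|T|$, then for every $\psi\ge0$,
\begin{equation}\label{TiltEqn}
\int_U\psi(r)(\beta^2+|z|^2)\,w\,dV\le C\int\psi\,de_\mu .
\end{equation}
The energy $\cE$ is lower semicontinuous. A bound on it gives local mass bounds and Euclidean area growth. Writing $\cE(T)=\cE(\|T\|)$, we see that
$$
X_a=\{T\in X:\cE(T)\le a\}
$$
is compact and metrizable.

By \eqref{TiltEqn} and the Cauchy--Schwarz inequality, if $\cE(\mu)\le a$ and $f$ is supported in $\{r>\rho\}$, then
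\begin{equation}\label{TailEqn}
\Big|\int f\,d\mu-\int_Ef\,d\cH^n\Big|\le\epsilon_a(\rho)\|f\|_{C^1},\qquad\text{where }\epsilon_a(\rho)\to0\text{ as }\rho\to\infty.
\end{equation}
In particular, the blow-down of $\mu$ is $\cC$.

Let $\cS$ be the set of stationary $T\in X$ of finite energy. By \eqref{ConeEqn}, its elements are smooth self-expanders with entropy at most $\lambda[\cC]$. They have no compact components, since $\Delta|x|^2>0$ on a self-expander. Clearly $E\in\cS$.

\begin{lem}\label{ConnectLem}
Any two elements of $X$ of finite energy are joined by a path in some $X_a$.
\end{lem}
\begin{proof}
Consider the homotopy $p\mapsto\pi(p)+(1-\sigma\chi(r))z$ for $\sigma\in[0,1]$, where $0\leq\chi\leq1$, $\chi=0$ near $R$ and $\chi=1$ beyond $R+1$. It preserves $\Omega$ and $r$. Where $\chi=1$, the computation leading to \eqref{JacEqn} shows that its $w$-weighted Jacobian is at most $1+C(\beta^2+|z|^2)$. So, by \eqref{TiltEqn}, the energy stays bounded along the homotopy. At $\sigma=1$ the two cycles differ by a compactly supported cycle in $\Omega$, which we contract by scaling.
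\end{proof}

A smooth, compactly supported vector field $Y$ is \emph{descending} for $V$ if $\delta_wV(Y)<0$ and $Y\cdot\nabla D\le0$ on $\partial\Omega$. Its flow $\psi_\sigma$, $\sigma\ge0$, preserves $X$.

\begin{lem}\label{DescentLem}
A varifold in $\Omega$ with no descending field is stationary.
\end{lem}
\begin{proof}
Let $f$ be smooth, convex and non-decreasing, and vanish exactly on $(-\infty,C_0+\frac12]$. The field $Y=-\nabla f(D-\epsilon|x|^2)$ has bounded support on $\Omega$. For small $\epsilon$ we have $Y\cdot\nabla D=-f'\,(|\nabla D|^2-4\epsilon D)\le0$ on $\partial\Omega$. By \eqref{BarrierEqn}, $\cL_S(D-\epsilon|x|^2)\geq\frac12-2n\epsilon>0$ wherever $f>0$. So $Y$ is descending unless $f(D-\epsilon|x|^2)=0$ on $\spt V$. Letting $\epsilon\to0$ shows that $\spt V$ lies in the interior of $\Omega$, where the constraint on $Y$ is void.
\end{proof}

\subsection*{Rescaled flows}
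Given a $G$-flow defined for $t\ge1$, put $s=\log t$ and dilate the time $t$ slice by $t^{-1/2}$. We denote the result by $(\mu_s,T_s)_{s\ge0}$. We call it a \emph{rescaled flow} if $T_0\in X$, $\spt\mu_0\subset\Omega$ and $\cE(\mu_0)<\infty$. With $\Theta=\mathbf H-x^\perp/2$, Brakke's inequality becomes
\begin{equation}\label{BrakkeEqn}
\frac d{ds}\int\phi\,w\,d\mu_s\le\int(\partial_s\phi+\nabla\phi\cdot\Theta-\phi|\Theta|^2)\,w\,d\mu_s .
\end{equation}
By \eqref{BarrierEqn}, $D-(C_0+1)t$ is a subsolution along the original flow. So $\mu_s$ is supported in $\Omega$, and $s\mapsto T_s$ is a path in $X$.

\begin{lem}\label{FlowLem}
Rescaled flows with $\cE(\mu_0)\le a$ have the following properties.
\begin{enumerate}
\item $\cE(\mu_s)$ is non-increasing, and $\int_0^\infty\!\int|\Theta|^2w\,d\mu_s\,ds\le2a$.
\item Given $\delta,\epsilon>0$ there is a $\rho=\rho(a,\delta,\epsilon)$ such that, for $s\ge\delta$, the part of $\mu_s$ in $\{r>\rho\}$ is a smooth normal graph over $E$ with $C^2$ norm at most $\epsilon$.
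\item If such flows $\mu^i$ converge to $\mu$, then $\limsup_i\cE(\mu^i_{2\delta})\le\cE(\mu_\delta)$ for every $\delta>0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) As $\nabla r$ is tangent to $E$ and $\Theta$ is normal to the flow, $|\nabla r\cdot\Theta|\le C\beta|\Theta|$. So, for $\psi=\psi(r,s)>0$ equal to $1$ near $r=R$, \eqref{TiltEqn} and \eqref{BrakkeEqn} give
$$
\frac d{ds}\int\psi\,de_{\mu_s}+\frac12\int\psi|\Theta|^2w\,d\mu_s\le\int\Big(\partial_s\psi+C_1\frac{(\partial_r\psi)^2}\psi\Big)de_{\mu_s}.
$$
The right side vanishes for $\psi=\exp\big(-(r-\rho)_+^2/(4C_1(s_1-s))\big)$. If $0<s_1-s\le(2C_1)^{-1}$, then $\psi w$ has Gaussian decay, so this test function is allowed. Let $\rho\to\infty$ and iterate in time.

(2) Start the original flow at the slice $\mu_{s-\delta}$, and translate by points of $E$ tending to infinity. By (1) and \eqref{TailEqn}, the initial measures and cycles subconverge to a plane of multiplicity one, even if the flows and times vary. By Lemma \ref{PlaneLem}, the flows converge smoothly to that static plane. This proves (2).

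(3) On $E$ one has $\Div(wx^\top)=(n+\frac12|x|^2)w$. This gives the Hardy inequality $\int_E|x|^2v^2w\le16\int_E|\nabla v|^2w$. Apply it to a cutoff of the length of the graph function from (2). With \eqref{TiltEqn} we obtain
$$
\int_{\{r>\rho\}}|z|^2w\,d\mu^i_s\le C\rho^{-2}\quad\text{for $s\ge\delta$ and large $\rho$,}
$$
where $C$ depends on $a$ and $\delta$. Next, the Hessian of $|z|^2$ is $2I$ on the normal space of $E$ and $-2A_z(I-A_z)^{-1}$ on its tangent space. Hence $\cL_S|z|^2\ge\beta^2+\frac12|z|^2$ on $U$. Taking $\phi=\chi(r)^2|z|^2$ in \eqref{BrakkeEqn} and using $\int\Theta\cdot Yw\,d\mu=-\delta_wV(Y)$ for $Y=\chi^2\nabla|z|^2$, we find
$$
\frac d{ds}\int\chi^2|z|^2w\,d\mu^i_s+\frac12\int\chi^2(\beta^2+|z|^2)w\,d\mu^i_s\le C\int\chi'^2|z|^2w\,d\mu^i_s .
$$
Let $\chi$ rise from $0$ to $1$ on $[\rho,\rho+1]$. The flow is a single graph over $\{r>\rho\}$, so the upper bound in \eqref{JacEqn} now yields
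$$
\int_\delta^{2\delta}e_{\mu^i_s}((\rho+1,\infty))\,ds\le C\rho^{-2}.
$$
Thus $\int_\delta^{2\delta}\cE(\mu^i_s)ds\to\int_\delta^{2\delta}\cE(\mu_s)ds$, and (3) follows from (1).
\end{proof}

Elements of $\cS$ are static rescaled flows, so (2) controls their ends uniformly. A varifold limit of elements of $\cS\cap X_a$ is stationary and $G$-cyclic with entropy less than $\Lambda$, so the convergence is smooth. Consequently,
\begin{equation}\label{CompactEqn}
\cS\cap X_a\text{ is compact, and the diffeomorphism type is locally constant on it.}
\end{equation}

\begin{lem}\label{SmoothLem}
Suppose that a rescaled flow starts from a smooth submanifold $M'\in X$, with $\mu_0=\|M'\|$. Suppose that $M'$ has no compact components, is a $C^2$-small graph over $E$ near infinity, and has $\lambda[M']<\Lambda$. Then the flow is smooth for all $s>0$, and its slices are diffeomorphic to $M'$. As $s\to\infty$, it subconverges to an element of $\cS$ diffeomorphic to $M'$.
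\end{lem}
\begin{proof}
By Lemma \ref{PlaneLem} and a blow-up argument, the flow is a smooth graph over $M'$ for a short time. By Lemma \ref{FlowLem}(2), it remains a smooth graph near infinity. So, if there is a first singular time, then there is a singular point at that time. A tangent flow there is not a plane, is $G$-cyclic and has entropy less than $\Lambda$. It is therefore compact and smooth. Then earlier slices have a compact component, which is impossible.

By Lemma \ref{FlowLem}(1), time translates of the flow subconverge to a rescaled flow with $\Theta=0$. Almost every slice of the limit lies in $\cS$. By \eqref{BrakkeEqn} the slices do not increase as measures. No component can be lost, because every component has an end and the slices lie in $X$. So the limit is static, and the convergence is smooth. Lemma \ref{FlowLem}(2) shows that the diffeomorphism type is preserved.
\end{proof}

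The next lemma replaces the regularity theory for almost minimizing varifolds. Note that $V$ is not assumed to be rectifiable.

\begin{lem}\label{DropLem}
Let $V$ be a stationary varifold. Suppose that a rescaled flow has $\mu_0=\|V\|$ and that $\mu_s\to\mu_0$ as $s\downarrow0$. Then $V=|T_0|$.
\end{lem}
\begin{proof}
By \eqref{ConeEqn}, $\lambda[V]<2$. Let $\nu_\tau$ be the slice of the original flow at time $1+\tau$, so that $\nu_\tau\to\mu_0$. By Huisken's formula,
\begin{equation}\label{DensityEqn}
F_{y,\tau}[\mu_0]\ge1\quad\text{for }y\in\spt\nu_\tau .
\end{equation}
Each $x\in\spt\mu_0$ is a limit of such points $y$ as $\tau\to0$. Now $F_{y,\tau}$ is an average of area ratios centered at $y$, and $V$ has locally bounded mean curvature. So the monotonicity formula for area ratios shows that the density $\theta(x)$ of $V$ lies in $[1,2)$. Hence $V$ is rectifiable \cite{Allard}.

Let $m(x)=0$ if $\|T_0\|$ has density zero at $x$, and let $m(x)=1$ otherwise. For $\phi\in C_c(\R^N)$ with $\phi\ge0$, Fubini's theorem gives
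$$
\int\phi\,d\nu_\tau=\int I_\tau\,d\mu_0,\qquad I_\tau(x)=\int\frac{\phi(y)\,\Phi_{x,\tau}(y)}{F_{y,\tau}[\mu_0]}\,d\nu_\tau(y).
$$
By \eqref{DensityEqn} and the entropy bound, the $I_\tau$ are uniformly bounded, with uniform Gaussian decay for $\tau\le1$. Let $x$ be a point where $\mu_0$ has a tangent plane, and blow up the flow at $x$. The denominator tends to $\theta(x)$ on that plane, and Lemma \ref{PlaneLem} identifies the limit of the $\nu_\tau$. Hence $\limsup_{\tau\to0}I_\tau(x)\le\phi(x)m(x)/\theta(x)$. By Fatou's lemma,
$$
\int\phi\,d\mu_0\le\int\phi\,\frac m\theta\,d\mu_0 .
$$
So $m=\theta=1$ almost everywhere with respect to $\mu_0$. As $T_0$ is rectifiable with integer multiplicity and $\|T_0\|\le\mu_0$, this means that $\mu_0=\|T_0\|$.
\end{proof}

\subsection*{The mountain pass}
We use the following standard fact. In a compact metric space, any sequence of continua has a subsequence which converges in the Hausdorff distance to a continuum.

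\begin{proof}(of Theorem \ref{UniqueThm})
By Lemma \ref{SmoothLem}, $M$ is diffeomorphic to an element of $\cS$. So it suffices to show that all elements of $\cS$ have the same diffeomorphism type. Suppose not, and set
$$
c=\inf\{a:\text{some component of $X_a$ contains elements of $\cS$ of different types}\}.
$$
This is finite by Lemma \ref{ConnectLem}. Taking a Hausdorff limit and using \eqref{CompactEqn}, we see that some connected subset of $X_c$ contains elements of $\cS$ of different types. We will reach a contradiction by extending the type to a locally constant function $\ell$ on $X_c$.

\emph{Step 1. Definition of $\ell$.} Let $a<c$. On each component of $X_a$, the energy attains its minimum, and by Lemma \ref{DescentLem} a minimizer lies in $\cS$. By the choice of $c$, all elements of $\cS$ in the component have the same type. Let $\ell(T)$ be this type for $T$ in the component. It does not depend on $a\in[\cE(T),c)$.

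This function is locally constant on $X_a$. Indeed, if $T_i\to T$ in $X_a$, then the components of the $T_i$ subconverge to a continuum containing $T$, and \eqref{CompactEqn} applies.

Now let $\cE(T)=c$. If $T\in\cS$, let $\ell(T)$ be its type. Otherwise, choose a descending field for $|T|$ and set $\ell(T)=\ell((\psi_\sigma)_\#T)$ for small $\sigma>0$. This is independent of the choices, because the descending fields form a convex set.

\emph{Step 2. Reductions.} Let $T_i\to T$ in $X_c$. We must show that $\ell(T_i)=\ell(T)$ along a subsequence. If infinitely many $T_i$ lie in $\cS$, this is \eqref{CompactEqn}. Otherwise we may assume $\cE(T_i)<c$, after moving those $T_i$ of energy $c$ very slightly along descending fields. Pass to a subsequence so that $|T_i|\to V$ as varifolds. Then $\|T\|\le\|V\|$ and $\cE(\|V\|)\le c$.

\emph{Step 3. $V$ is not stationary.} Let $\psi_\sigma$ be the flow of a descending field for $V$. There are $\sigma_0,\kappa>0$ such that $\frac d{d\sigma}\cE((\psi_\sigma)_\#T_i)\le-\kappa$ for $\sigma\le\sigma_0$ and large $i$. Fix a small $\sigma>0$. Applying Step 1 in $X_{\cE(T_i)}$ and then in $X_{c-\kappa\sigma}$, we get, for large $i$,
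$$
\ell(T_i)=\ell((\psi_\sigma)_\#T_i)=\ell((\psi_\sigma)_\#T).
$$
If $\cE(T)<c$, the last term is $\ell(T)$ for small $\sigma$. If $\cE(T)=c$, then $\|V\|=\|T\|$. Flat convergence without loss of mass implies varifold convergence \cite[2.1(18)]{Pitts}, so $V=|T|$. The last term is then $\ell(T)$ by definition.

\emph{Step 4. $V$ is stationary.} Start rescaled flows $(\mu^i_s,T^i_s)$ from the $T_i$. By Lemma \ref{FlowLem}(1), $\ell(T_s^i)=\ell(T_i)$ for all $s$. The flows subconverge to a rescaled flow $(\mu_s,T^\infty_s)$ starting from $(\|V\|,T)$. Let $c'=\lim_{s\downarrow0}\cE(\mu_s)\le c$.

Suppose first that $c'<c$, and pick $a\in(c',c)$. By lower semicontinuity the whole path $T^\infty_s$, $s\ge0$, lies in $X_a$. By Lemma \ref{FlowLem}(3), so does $T^i_1$ for large $i$. Hence $\ell(T_i)=\ell(T^i_1)=\ell(T^\infty_1)=\ell(T)$.

Suppose finally that $c'=c$. The limit $\mu_{0+}\le\mu_0$ exists, and it is also an initial measure for the flow. By Lemma \ref{FlowLem}(1), $c\le\cE(\mu_{0+})\le\cE(\mu_0)\le c$, so $\mu_{0+}=\mu_0$. By Lemma \ref{DropLem}, $V=|T|$ and so $T\in\cS$.

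By Lemma \ref{SmoothLem}, the limit flow is smooth, with slices diffeomorphic to $T$. Smooth convergence and Lemma \ref{FlowLem}(2) show that, for large $i$, $\mu^i_1$ is a smooth submanifold diffeomorphic to $T$. The functions $\Phi_{y,\tau}$ with $\tau\ge1$ are uniformly bounded in $C^1$. So, by \eqref{TailEqn}, $F_{y,\tau}[T_i]\to F_{y,\tau}[T]$ uniformly for $\tau\ge1$. Huisken's formula then gives
$$
\limsup_{i\to\infty}\lambda[\mu^i_1]\le\lambda[T]<\Lambda .
$$
Thus Lemma \ref{SmoothLem} applies to the flow $\mu^i$ from time $1$ on. That flow subconverges, within the component of $T_i$ in $X_{\cE(T_i)}$, to an element of $\cS$ diffeomorphic to $T$. Hence $\ell(T_i)=\ell(T)$.

So $\ell$ is locally constant on $X_c$. This is the desired contradiction.
\end{proof}

\end{document}
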